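\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,times,fullpage,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{gLLL}{General LLL}

\newcommand{\List}{\mathrm{List}}
\newcommand{\Roots}{\mathrm{Roots}}
\newcommand{\Span}{\mathcal{S}}

\begin{document}

\title{A Pigeonhole Proof of the Local Lemma\\ for Focused Stochastic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Achlioptas, Iliopoulos and Kolmogorov gave a general condition under which a focused stochastic local search algorithm quickly finds a flawless object. Their proof takes a union bound over witness forests, using an induction to bound the probability of each forest and a branching process to bound the sum. We prove their theorem, in full generality and with the same constants, from the weighted pigeonhole principle alone. Instead of summing over forests, we narrow the event of a long run down to a single trajectory, and the theorem follows on writing down the probability of that trajectory. The same argument also handles point-to-set correlations.
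\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f_1,\ldots,f_m$ be subsets of a finite set $\Omega$. We call the elements of $\Omega$ \emph{states} and the subsets \emph{flaws}, and we seek a \emph{flawless} state, i.e., one that lies in no $f_i$. For instance, the states may be the colorings of a graph, with $f_i$ consisting of those in which the $i$-th edge is monochromatic. The Lov\'{a}sz Local Lemma (LLL)~\cite{EL} guarantees a flawless state when, under some probability measure $\mu$, the flaws are unlikely and not too dependent.

\begin{gLLL}
Suppose that each $f_i$ is mutually independent of the flaws indexed outside $\{i\}\cup D(i)$. If there are positive numbers $\psi_1,\ldots,\psi_m$ such that
\[
\mu(f_i)\prod_{j\in\{i\}\cup D(i)}(1+\psi_j)\le\psi_i \qquad\text{for every } i\in[m]\enspace,
\]
then a flawless state exists.
\end{gLLL}

Moser~\cite{Moser} and Moser and Tardos~\cite{MT} showed that for product measures such a state can be found by local search: pick a flaw that is present, resample its variables, and repeat. Achlioptas and Iliopoulos~\cite{AI} analyzed walks on unstructured state spaces, and Harvey and Vondr\'{a}k~\cite{HV} treated general measures, provided that the transitions regenerate $\mu$ exactly. Building on~\cite{Harmonic,Commutativity}, Achlioptas, Iliopoulos and Kolmogorov~\cite{AIK} brought these directions together. Their main theorem allows any transitions and any measure, with the probability of each flaw replaced by a \emph{charge}. Of the rule for choosing flaws it requires only that the sequences of flaws addressed can be encoded as labeled forests.

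As observed in~\cite{AIV}, analyses in this area usually have two independent parts. The first bounds the probability of an arbitrary witness of a long run. The second counts, with weights, all witnesses that are syntactically possible. This is the plan of~\cite{AIK}, and it is still in use in recent work, e.g.,~\cite{Dynamic}.

Here we prove the main theorem of~\cite{AIK} without either estimate. We begin with all runs of length $t$ and ask a series of questions about the run, each time keeping only the runs that give a popular answer. In the end a single run survives, and its probability is at most a product of transition probabilities. Each sum in the statement of the theorem appears as the total weight of the answers to one kind of question, so the hypothesis is used exactly as it is written.

\section{Statement of Results}\label{sec:results}

The main result is Theorem~\ref{thm:main}, which is Theorem~3 of~\cite{AIK}. Its proof, in Sections~\ref{sec:isolate} and~\ref{sec:proof}, is self-contained. Section~\ref{sec:app} is a further application of the method and is not needed for the main result.

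\subsection{Setup}

Write $U(\sigma)=\{i:\sigma\in f_i\}$. For each $i\in[m]$ and $\sigma\in f_i$ we are given a probability distribution $\rho_i(\sigma,\cdot)$ on $\Omega$. An algorithm $\mathcal{A}$ draws its first state $\sigma_1$ from a distribution $\theta$. In step $k$, if $\sigma_k$ is flawed, it chooses some $w_k\in U(\sigma_k)$ and \emph{addresses} that flaw by drawing $\sigma_{k+1}$ from $\rho_{w_k}(\sigma_k,\cdot)$. The choice of $w_k$ may depend on the whole past, and may be random. The algorithm stops when it reaches a flawless state, called a \emph{sink}. Let $T\le\infty$ be the number of steps taken.

A \emph{$t$-trajectory} is a sequence $\Sigma=\sigma_1\xrightarrow{w_1}\sigma_2\xrightarrow{w_2}\cdots\xrightarrow{w_t}\sigma_{t+1}$ that has positive probability of forming the first $t$ steps of $\mathcal{A}$. Its \emph{witness} is $w_1,\ldots,w_t$. The $t$-trajectories have total probability $\Pr[T\ge t]$, and each of them satisfies
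\begin{equation}\label{eq:traj}
0<\Pr[\Sigma]\le\theta(\sigma_1)\,\rho(\Sigma)\enspace,
\qquad\text{where}\quad
\rho(\Sigma)=\prod_{k=1}^t\rho_{w_k}(\sigma_k,\sigma_{k+1})\enspace.
\end{equation}

Fix any probability measure $\mu$ on $\Omega$ that is positive on every state. The \emph{charge} of $f_i$ is
\begin{equation}\label{eq:charge}
\gamma_i=\max_{\tau\in\Omega}\frac{1}{\mu(\tau)}\sum_{\sigma\in f_i}\mu(\sigma)\rho_i(\sigma,\tau)\enspace.
\end{equation}

\subsection{The General Theorem}

\begin{definition}[\cite{AIK}]\label{def:traceable}
Let $\Roots,\List(1),\ldots,\List(m)$ be families of subsets of $[m]$. Algorithm $\mathcal{A}$ is \emph{traceable} with these families if, for every $t\ge1$, the witnesses of the $t$-trajectories can be mapped injectively to unordered rooted labeled forests so that:
\begin{enumerate}
\item The forest of $w_1,\ldots,w_t$ has $t$ vertices, whose labels are $w_1,\ldots,w_t$ in some order.\footnote{The agreement between labels and witness is implicit in the definition in~\cite{AIK} and is used in the proof there. It cannot be dropped: if $f_1=\Omega$ and $f_2=\emptyset$, one could encode the witness $1,\ldots,1$ by a path labeled $2,\ldots,2$ and satisfy~\eqref{eq:cond}, although no sink exists.}
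\item The roots have distinct labels, which form a set in $\Roots$.
\item The children of a vertex labeled $i$ have distinct labels, which form a set in $\List(i)$.
\end{enumerate}
\end{definition}

Given positive numbers $\psi_1,\ldots,\psi_m$, write $\psi(S)=\prod_{j\in S}\psi_j$, with $\psi(\emptyset)=1$, and let
\[
Z_0=\sum_{S\in\Roots}\psi(S)\enspace,\qquad Z_i=\sum_{S\in\List(i)}\psi(S)\quad\text{for } i\in[m]\enspace.
\]

\begin{theorem}[Main result]\label{thm:main}
Suppose that $\mathcal{A}$ is traceable and that for every $i\in[m]$,
\begin{equation}\label{eq:cond}
\zeta_i:=\frac{\gamma_i Z_i}{\psi_i}<1\enspace.
\end{equation}
Then $\mathcal{A}$ reaches a sink within $(T_0+s)/\delta$ steps\footnote{A negative number of steps is read as zero.} with probability at least $1-2^{-s}$, where
\[
\delta=1-\max_{i\in[m]}\zeta_i
\qquad\text{and}\qquad
T_0=\log_2\left(\max_{\sigma\in\Omega}\frac{\theta(\sigma)}{\mu(\sigma)}\right)+\log_2 Z_0\enspace.
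\]
\end{theorem}

\subsection{Comparison with Earlier Proofs}

The proof in~\cite{AIK} first bounds the probability of each witness, by an induction on the joint distribution of the witness and the current state. It then enlarges the set of witnesses to the set of all admissible forests. Following~\cite{MT,Pegden}, it builds a branching process by rejection sampling, computes the probability with which the process produces each forest, and sums.

Both halves can be shortened by known means. The first can be expressed as submultiplicativity of an operator norm~\cite{AIS}. In the second, the branching process can be replaced by an induction on the height of the trees, as in, e.g.,~\cite{HS}. The combination is the simplest earlier route that we know. It still consists of two different estimates, one over all trajectories with a given witness and one over all admissible forests, joined by a union bound. The proof below uses a single one-line observation throughout. It needs no auxiliary process, operator or recurrence, and the only forests it considers are those that the algorithm actually produces.

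The gain is in simplicity rather than strength, and the ingredients have clear precedents. Describing a run by a forest and its final state, and then recovering the states backwards, is Moser's entropy compression~\cite{Moser}, in the form given to it in~\cite{AI}. The proportions that we assign to sets of children equal the offspring probabilities in~\cite{Pegden,AIK}. Repeated weighted pigeonholing is the dual form of Kraft's inequality, and is close to the method of conditional probabilities~\cite{ES}. Our contribution is to apply this one step to forests and states alike, which removes both estimates. We have not found this argument in the literature.

\section{Isolating a Trajectory}\label{sec:isolate}

Our only tool is the weighted pigeonhole principle.

\begin{lemma}\label{lem:php}
Let a non-empty set $Y$ of $t$-trajectories be partitioned into non-empty classes $Y_a$, with weights $c(a)>0$ whose sum is at most $C$. Then $\Pr[Y_a]\ge\Pr[Y]\cdot c(a)/C$ for some $a$.
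\end{lemma}

\begin{proof}
Otherwise, summing over $a$ gives $\Pr[Y]<\Pr[Y]$.
\end{proof}

We will maintain a set $Y$ of \emph{survivors}. To \emph{ask} a question is to partition $Y$ according to the answer $a$ and to keep only a class supplied by Lemma~\ref{lem:php}. We call $c(a)/C$ the \emph{share} of that answer. Questions and weights may depend on earlier answers. After any series of questions, the probability of the survivors is at least the initial probability times the product of the shares.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $t\ge1$ with $\Pr[T\ge t]>0$, and start with all $t$-trajectories as survivors. Each has a witness, and hence a forest.

\medskip\noindent{\bf The forest.}
Ask for the set of labels of the roots. Then, as long as some vertex has been found but not yet asked about, ask for the set of labels of its children. (This question makes sense for all survivors, since a vertex is identified by the labels on its path from a root.) Give each answer $S$ the weight $\psi(S)$. The weights sum to at most $Z_0$ for the roots, and to at most $Z_i$ for the children of a vertex labeled $i$.

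When no vertex is left to ask about, all survivors have the same forest, and so the same witness $w_1,\ldots,w_t$. A vertex labeled $i$ contributes a factor $\psi_i$ when it is found and a factor $1/Z_i$ when it is asked about. So the shares multiply to
\begin{equation}\label{eq:forest}
\frac{1}{Z_0}\prod_{k=1}^t\frac{\psi_{w_k}}{Z_{w_k}}\enspace.
\end{equation}

\medskip\noindent{\bf The states.}
Ask for $\sigma_{t+1}$, giving the answer $\tau$ the weight $\mu(\tau)$. These weights sum to at most $1$. Then, for $k=t,\ldots,1$, ask for $\sigma_k$, giving the answer $\sigma\in f_{w_k}$ the weight $\mu(\sigma)\rho_{w_k}(\sigma,\sigma_{k+1})$. By~\eqref{eq:charge}, these weights sum to at most $\gamma_{w_k}\mu(\sigma_{k+1})$. Now a single trajectory $\Sigma$ survives, and the new shares multiply to
\begin{equation}\label{eq:states}
\mu(\sigma_{t+1})\prod_{k=1}^t\frac{\mu(\sigma_k)\rho_{w_k}(\sigma_k,\sigma_{k+1})}{\gamma_{w_k}\,\mu(\sigma_{k+1})}
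=\frac{\mu(\sigma_1)\,\rho(\Sigma)}{\prod_{k=1}^t\gamma_{w_k}}\enspace.
\end{equation}

\medskip\noindent{\bf The survivor.}
Multiplying~\eqref{eq:forest} by~\eqref{eq:states} and using~\eqref{eq:traj},
\begin{equation}\label{eq:key}
\Pr[T\ge t]\cdot\frac{\mu(\sigma_1)\,\rho(\Sigma)}{Z_0\prod_{k=1}^t\zeta_{w_k}}
\;\le\;\Pr[\Sigma]\;\le\;\theta(\sigma_1)\,\rho(\Sigma)\enspace.
\end{equation}
Canceling $\rho(\Sigma)>0$ gives $\Pr[T\ge t]\le2^{T_0}(1-\delta)^t\le2^{T_0-\delta t}$, a bound that is trivial if $\Pr[T\ge t]=0$. The theorem follows by taking $t$ to be the least positive integer greater than $(T_0+s)/\delta$.\qed

\section{Application to Point-to-Set Correlations}\label{sec:app}

\subsection{Earlier Works and Statement of Result}

The \emph{simple walk} always addresses the greatest flaw present, in a fixed order that we may take to be the usual order on $[m]$. Say that a transition $\sigma\xrightarrow{i}\tau$ \emph{causes} $j$ if $j\in U(\tau)$ and either $j=i$ or $j\notin U(\sigma)$. Let $\Gamma(i)$ be the set of all $j$ caused by some transition with $\rho_i(\sigma,\tau)>0$, and let $\Span(\theta)$ be the union of the sets $U(\sigma)$ with $\theta(\sigma)>0$. Theorem~1 of~\cite{AIK} is the conclusion of Theorem~\ref{thm:main} for this walk, with $\Roots=2^{\Span(\theta)}$ and $\List(i)=2^{\Gamma(i)}$. It is deduced there using the Break Forests of~\cite{AI}.

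Achlioptas, Iliopoulos and Sinclair~\cite{AIS} weakened its hypothesis by means of refined charges (see also~\cite{Extensions}). For $S\subseteq[m]$, define $\gamma_i^S$ as in~\eqref{eq:charge}, but summing only over those $\sigma\in f_i$ for which $\sigma\xrightarrow{i}\tau$ causes every element of $S$. We prove that their condition suffices, in its basic form without primary flaws.

\begin{theorem}\label{thm:walk}
Suppose that for every $i\in[m]$,
\[
\zeta_i:=\frac{1}{\psi_i}\sum_{S\subseteq[m]}\gamma_i^S\,\psi(S)<1\enspace.
\]
Then the simple walk satisfies the conclusion of Theorem~\ref{thm:main}, with these $\zeta_i$ and $Z_0=\sum_{S\subseteq\Span(\theta)}\psi(S)$.
\end{theorem}

Since $\gamma_i^S\le\gamma_i$, and $\gamma_i^S=0$ unless $S\subseteq\Gamma(i)$, this contains Theorem~1 of~\cite{AIK}.

\subsection{Applying the Method}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
We use a form of the break sequences of~\cite{AI}. Given a $t$-trajectory, set $P_{t+1}=\emptyset$. For $k=t,\ldots,1$, let $B_k$ consist of the elements of $P_{k+1}$ caused by step $k$, and set $P_k=\{w_k\}\cup(P_{k+1}\setminus B_k)$.

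A flaw that is present after step $k$, but was not caused by it, was present before the step and differs from $w_k$. By backward induction, therefore, $P_k\subseteq U(\sigma_k)$ and $w_k\notin P_{k+1}\setminus B_k$. Hence $w_k=\max P_k$, and $P_{k+1}$ is the disjoint union of $P_k\setminus\{w_k\}$ and $B_k$. It follows that $P_1,B_1,\ldots,B_{k-1}$ determine $w_k$ and, since $P_{t+1}=\emptyset$, that
\begin{equation}\label{eq:balance}
\psi(P_1)\prod_{k=1}^t\psi(B_k)=\prod_{k=1}^t\psi_{w_k}\enspace.
\end{equation}

Start with all $t$-trajectories. Ask for $P_1\subseteq\Span(\theta)$, with weights $\psi(S)$, whose sum is at most $Z_0$. For $k=1,\ldots,t$, ask for $B_k$, with weights $\gamma_{w_k}^S\psi(S)$. These are positive for every answer that occurs, and their sum is at most $\zeta_{w_k}\psi_{w_k}$. By~\eqref{eq:balance}, the shares multiply to $Z_0^{-1}\prod_k\gamma_{w_k}^{B_k}/\zeta_{w_k}$.

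Now ask for the states as in Section~\ref{sec:proof}. In every survivor step $k$ causes all of $B_k$, so~\eqref{eq:states} holds with $\gamma_{w_k}^{B_k}$ in place of $\gamma_{w_k}$. The refined charges cancel, and we arrive again at~\eqref{eq:key}, from which the conclusion follows as before.
\end{proof}

\end{document}
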